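\documentclass{elsart}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}

\title{Mass ordering of heavy-flavor energy loss to all orders in opacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bottom quarks are expected to radiate less energy than charm quarks, although in a finite plasma a mass can enhance the induced radiation. We prove this ordering for the mean energy loss in the soft-gluon formalism, to all orders in opacity, for any density profile and for Yukawa, hard-thermal-loop or harmonic scattering. The proof rests on an exact formula in which the loss counts the modes of a string clamped at random points, with a density of clamps proportional to $(M/E)^2$. It gives $(M_c/M_b)^2\le\Delta E_b/\Delta E_c<1$. For a static harmonic medium we obtain the full mass dependence and locate the value of $M/E$ above which a heavy quark loses less than a massless one. We also prove that the spectrum is ordered at each gluon energy in an infinite medium, and that this stronger ordering fails in every finite one. We discuss the consequences for $R_{AA}$.
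\end{abstract}

\end{frontmatter}

\section{Introduction}

Must a bottom quark radiate less than a charm quark of the same energy crossing the same plasma? The usual interpretation of heavy-flavor suppression assumes that it must. In \cite{Salgado} the hierarchy $\Delta E_g>\Delta E_q>\Delta E_Q$ is presented as a general consequence of color and mass factors, and mass ordering is what makes the electron $R_{AA}$ sensitive to the proportion of charm and bottom. Recent phenomenology finds the same ordering in mass \cite{CUJET}. The formalism of radiative energy loss \cite{BDMPS}, however, contains the mass only in an oscillating phase, whose effect has no evident sign.

The first estimate multiplied the massless spectrum by a {\it dead cone} factor \cite{DK}. Calculations that keep the phase \cite{ASW,DG} showed that the cone is partly filled, and in \cite{ASW} the loss was found numerically to grow with the mass for some parameters. Aurenche and Zakharov identified this {\it anomalous mass dependence} as a finite-size effect, present when the formation time is comparable to or longer than the medium \cite{AZ}. Parametric estimates of the different regimes are given in \cite{PS}, and Coulomb corrections to the harmonic approximation in \cite{Blok}. All orders in opacity can now be summed numerically for realistic interactions \cite{CHG,AAD,RC}. To our knowledge, the sign of the mass dependence in a finite medium has been obtained only in limiting regimes or for particular parameters.

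Here we determine this sign for the mean loss, for all positive masses and all profiles. We first recall the formalism, then derive a counting formula and deduce the hierarchy from it. After solving the static medium, we ask whether the spectrum itself is ordered, and we close with the implications for $R_{AA}$.

\section{The radiative formalism}

Let $\theta=M/E$, $\kappa=\theta^2/2$ and $\tau=t_2-t_1$. For a parton produced at $t=0$, the soft medium-induced spectrum of \cite{ASW}, integrated over all transverse momenta, is
\begin{equation}
\omega\frac{dI}{d\omega}=\frac{2\alpha_sC_R}{\omega^2}\,{\rm Re}\int_0^\infty\! dt_2\int_0^{t_2}\! dt_1\,
e^{-i\kappa\omega\tau}\,\nabla_{\bf x}\!\cdot\!\nabla_{\bf y}\big[{\cal G}-{\cal G}_0\big]_{{\bf x}={\bf y}=0}.
\label{spec}
\end{equation}
Here ${\cal G}({\bf x},t_2;{\bf y},t_1)$ is the propagator of the Hamiltonian $-\nabla^2/2\omega-iv({\bf x},t)$, and ${\cal G}_0$ is the free one. The mean loss is
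$\Delta E(\theta)=\int_0^\infty d\omega\,\omega\,dI/d\omega$. We return to the region $\omega>E$ in Section~\ref{sec:final}.

We consider potentials of the form
\begin{equation}
v({\bf x},t)=\frac{\hat q(t)}{4}{\bf x}^2+\int_0^\infty\rho(t,d\lambda)\big(1-e^{-\lambda{\bf x}^2/4}\big).
\label{class}
\end{equation}
The function $\hat q$ and the measure $\rho$ are non-negative, vanish for $t>L$, and are not both zero. In fixed units we require
\[
\int_0^L dt\,\Big[\hat q(t)+\int\rho(t,d\lambda)\min(\lambda,\lambda^{3/4})\Big]<\infty .
\]
The harmonic approximation is $\rho=0$. The Yukawa \cite{GW} and hard-thermal-loop \cite{AGZ} collision rates belong to this class, since they are superpositions of Gaussians:
\begin{align*}
\frac{1}{({\bf q}^2+\mu^2)^2}&=\int_0^\infty d\lambda\,\frac{e^{-\mu^2/\lambda}}{\lambda^2}\,\frac{e^{-{\bf q}^2/\lambda}}{\lambda},\\
\frac{1}{{\bf q}^2({\bf q}^2+m_D^2)}&=\int_0^\infty d\lambda\,\frac{1-e^{-m_D^2/\lambda}}{m_D^2\lambda}\,\frac{e^{-{\bf q}^2/\lambda}}{\lambda}.
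\end{align*}
The density and the screening mass may vary along the path.

We use the reduction to harmonic problems given for massless partons by Rodr\'\i guez Calvo \cite{RC}. Draw Poisson points $(\sigma_i,\lambda_i)$ with intensity $dt\,\rho(t,d\lambda)$ and form the random profile
\[
{\cal Q}(dt)=\Big[\hat q(t)+\sum_i\lambda_i\,\delta(t-\sigma_i)\Big]dt,\qquad Q={\cal Q}([0,L]).
\]
Denoting its average by $\langle\cdot\rangle$, the Poisson generating functional gives, for every path,
\begin{equation}
\exp\Big[-\int dt\,v({\bf x}(t),t)\Big]=\Big\langle\exp\Big[-\frac14\int{\cal Q}(dt)\,{\bf x}(t)^2\Big]\Big\rangle .
\label{gas}
\end{equation}
Our assumption implies $\langle Q^{3/4}\rangle<\infty$, because the centers with $\lambda<1$ have finite mean total weight and the others obey $(\sum\lambda_i)^{3/4}\le\sum\lambda_i^{3/4}$.

For a harmonic profile the derivative of the propagator in (\ref{spec}) equals $-\omega^2/\pi S^2$ \cite{Arnold}. The function $S(t_1,t_2)$ solves $2s\,\partial_2^2S={\cal Q}S$ with $s=-i\omega$, starting from $S=0$, $\partial_2S=1$ at $t_2=t_1$. The mass phase does not depend on the path, so
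\begin{gather}
\omega\frac{dI}{d\omega}=\frac{2\alpha_sC_R}{\pi}\,{\rm Re}\,\big\langle F(-i\omega,i\kappa\omega)\big\rangle,\label{specF}\\
F(s,\beta)=\int_0^L dt_1\int_{t_1}^\infty dt_2\,e^{-\beta\tau}f(t_1,t_2),\qquad f=\frac1{\tau^2}-\frac1{S^2}.\nonumber
\end{gather}
It will be useful to treat $s\ne0$ and $\beta$ as independent variables with non-negative real parts.

\section{The mass as a random partition of the path}

Fix ${\cal Q}$ and regard it as the mass distribution of a string clamped at $t_1$ and $t_2$,
\begin{equation}
-2a\,\psi''={\cal Q}\,\psi,\qquad\psi(t_1)=\psi(t_2)=0 .
\label{string}
\end{equation}
The eigenvalues $a_n>0$ are those of the positive kernel $(t_<-t_1)(t_2-t_>)/2\tau$ on $L^2({\cal Q})$. Their sum is the trace
\[
A(t_1,t_2)=\frac\tau2\int_{(t_1,t_2)}{\cal Q}(dt)\,u(1-u),\qquad u=\frac{t-t_1}{\tau}.
\]
Iterating the equation for $S$ produces the Fredholm series of this kernel, which is the Gelfand--Yaglom identity. If $N(a;t_1,t_2)$ is the number of eigenvalues larger than $a$, then
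\begin{equation}
\ell(t_1,t_2)\equiv\ln\frac S\tau=\sum_n\ln\Big(1+\frac{a_n}{s}\Big)=\int_0^\infty da\,\frac{N(a;t_1,t_2)}{a+s}.
\label{ell}
\end{equation}

By the min--max principle, $N$ is the largest dimension of a space of functions, vanishing at both ends, on which $\int\psi^2d{\cal Q}>2a\int\psi'^2dt$. Trial spaces on adjacent intervals can be added. This gives the classical Dirichlet bracketing inequality \cite{CH},
\begin{equation}
N(a;t_1,t_3)\ge N(a;t_1,t_2)+N(a;t_2,t_3),\qquad t_1<t_2<t_3 .
\label{bracket}
\end{equation}
An extra clamp never increases the count.

We need two bounds on $F$ to justify the integration over $\omega$. From (\ref{ell}) we have ${\rm Re}\,\ell\ge0$ and $|\ell|\le A/|s|$. Since $N$ grows with the interval, enlarging the interval changes $\ell$ by at most $\delta A/|s|$ in modulus, where $\delta A$ is the change of the trace. For $f=(1-e^{-2\ell})/\tau^2$ it follows that
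\begin{equation}
|f|\le\frac2{\tau^2}\min\Big(1,\frac A{|s|}\Big),\qquad
|\partial_2f|\le\frac{4A}{|s|\tau^3}+\frac{2\,\partial_2A}{|s|\tau^2},
\label{fbound}
\end{equation}
with $\partial_2A=\frac12\int{\cal Q}(dt)\,u^2$. Define $g(\tau)=\int_0^Ldt_1\,f(t_1,t_1+\tau)$, so that $F=\int_0^\infty d\tau\,e^{-\beta\tau}g$. At fixed $t$ and $\tau$ we have $|dt_1|=\tau\,du$ and $u\le\min(1,L/\tau)$. Hence
\[
|g|\le\min\Big(\frac{2L}{\tau^2},\frac{Q}{6|s|}\Big),\qquad
|g'|\le\frac{Q}{|s|\tau}\min\Big(1,\frac{L^2}{\tau^2}\Big).
\]
Integrating the first inequality gives
\begin{equation}
|F(s,\beta)|\le2\sqrt{LQ/3|s|}\,.
\label{b1}
\end{equation}
For $\beta=i\kappa\omega$, split the integral at $\tau=1/\kappa\omega$ and integrate the upper part by parts. With $\ln_+=\max(\ln,0)$,
\begin{equation}
|F(-i\omega,i\kappa\omega)|\le\frac{Q}{\kappa\omega^2}\big[1+\ln_+(\kappa\omega L)\big].
\label{b2}
\end{equation}
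The geometric mean of these bounds is of order $Q^{3/4}\omega^{-5/4}\sqrt{\ln\omega}$ at large $\omega$. Using it there, and (\ref{b1}) at small $\omega$, we find $\langle\int_0^\infty d\omega\,|F|\rangle<\infty$ for every $\theta>0$. In particular, $\Delta E(\theta)$ is finite even with a Coulomb tail.

Now place clamps on the half-line at $t=0$ and at the points of a Poisson process of rate $\beta>0$. Let $\Phi(a,\beta)$ be the expected number of eigenvalues above $a$, summed over all the pieces. The first piece ends at $t_2$ with density $\beta e^{-\beta t_2}$, and a later piece occupies $(t_1,t_2)$ with density $\beta^2e^{-\beta\tau}$. Thus
\begin{equation}
\Phi(a,\beta)=\int_0^\infty\! dt_2\Big[\beta e^{-\beta t_2}N(a;0,t_2)+\beta^2\!\int_0^{t_2}\!dt_1\,e^{-\beta\tau}N(a;t_1,t_2)\Big].
\label{Phi}
\end{equation}
This expression is analytic for ${\rm Re}\,\beta>0$. Random Dirichlet points are familiar from one-dimensional disordered systems \cite{LS}. Here they represent the quark mass:

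\medskip\noindent
{\bf Counting formula.} {\it For every medium (\ref{class}) and every $\theta>0$,}
\begin{equation}
\Delta E(\theta)=2\alpha_sC_R\int_0^\infty da\,\Big\langle\Phi\Big(a,\frac{\theta^2a}{2}\Big)\Big\rangle .
\label{main}
\end{equation}

To derive it, write $S=\psi_1(t_1)\psi_2(t_2)-\psi_2(t_1)\psi_1(t_2)$ in terms of two solutions with unit Wronskian. Then $\partial_1\partial_2\ln S=1/S^2$, that is, $f=-\partial_1\partial_2\ell$, as in the massless calculation of \cite{Arnold}. Both $\ell$ and $\partial_1\ell$ are bounded and vanish as $t_2\to t_1$, because $|\partial_1\ell|\le{\cal Q}((t_1,t_2))/2|s|$. For ${\rm Re}\,\beta>0$ we can therefore integrate by parts in $t_2$ and then in $t_1$:
\begin{align}
F(s,\beta)&=\int_0^\infty dt_2\Big[\beta e^{-\beta t_2}\ell(0,t_2)+\beta^2\int_0^{t_2}dt_1\,e^{-\beta\tau}\ell(t_1,t_2)\Big]\nonumber\\
&=\int_0^\infty da\,\frac{\Phi(a,\beta)}{a+s}.
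\label{stieltjes}
\end{align}

Set $s=-i\omega$ and $\beta=\eta+i\kappa\omega$ with $\eta>0$. Multiply by $\chi(\omega)=(1+i\omega/\Lambda)^{-3}$, with $\Lambda>0$, and integrate over the real axis. The integral of the modulus over $a,t_1,t_2$ is at most $\sqrt2\,|\chi|\,|\beta/\eta|^2F(|\omega|,\eta)$. By (\ref{b1}) this is integrable in $\omega$, so the $\omega$ integral can be done first.

In the lower half-plane $e^{-\beta\tau}$ is bounded and the integrand falls at least as $\omega^{-2}$. The only pole there is $\omega=-ia$, at which $\beta=\eta+\kappa a$. Closing the contour gives
\begin{equation}
\int_{-\infty}^\infty d\omega\,\chi(\omega)F(-i\omega,\eta+i\kappa\omega)
=2\pi\int_0^\infty da\,\frac{\Phi(a,\eta+\kappa a)}{(1+a/\Lambda)^3}.
\label{contour}
\end{equation}

For real $\beta$, the function $\Phi$ is non-increasing in $\beta$. Indeed, a Poisson process of rate $\beta'>\beta$ is obtained from one of rate $\beta$ by adding independent points, and (\ref{bracket}) applies to each added point.

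We now send $\eta\to0$ and then $\Lambda\to\infty$. On the right of (\ref{contour}) both limits follow by monotone convergence. On the left they follow by dominated convergence, using (\ref{b1}) for the first limit and the integrability of $|F|$ for the second. Since $\omega\to-\omega$ conjugates $F$, we obtain
\[
\int_0^\infty d\omega\,{\rm Re}\,F(-i\omega,i\kappa\omega)=\pi\int_0^\infty da\,\Phi(a,\kappa a).
\]
Averaging over ${\cal Q}$ and using (\ref{specF}) proves (\ref{main}).

\section{How the counting formula translates into a hierarchy}

A heavier quark corresponds to a string with more clamps. This gives our main result.

\medskip\noindent
{\bf Mass ordering.} {\it For every medium (\ref{class}), $\Delta E(\theta)$ is positive and strictly decreasing on $\theta>0$, while $\theta^2\Delta E(\theta)$ is non-decreasing. At equal energy,}
\begin{equation}
\Big(\frac{M_c}{M_b}\Big)^2\le\frac{\Delta E_b}{\Delta E_c}<1 .
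\label{order}
\end{equation}

We have already seen that $\Phi$ is non-increasing in $\beta$. To show strictness, take a profile with ${\cal Q}((0,L])>0$, which occurs with positive probability. For all sufficiently small $a$, eq.~(\ref{Phi}) is then positive.

Next, use $N\le A/a$ on each piece. A point $t$ contributes to $A$ at most ${\cal Q}(dt)/2$ times its distance to the next clamp, and that distance has mean $1/\beta$. Hence $\Phi\le Q/(2\beta a)$, which vanishes as $\beta\to\infty$. For these values of $a$, the function $\Phi(a,\cdot)$ is analytic, monotone and not constant, so it is strictly decreasing. By (\ref{main}), so is $\Delta E$.

For the second statement, change variables in (\ref{main}):
\[
\kappa\,\Delta E=2\alpha_sC_R\int_0^\infty d\beta\,\langle\Phi(\beta/\kappa,\beta)\rangle .
\]
Raising $\kappa$ lowers the counting threshold, so the integrand cannot decrease. This completes the proof. Being linear in the losses, (\ref{order}) also holds after averaging over production points, directions and events.

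The comparison with a massless quark requires the endpoint values. As $\beta\to0$ the first clamp moves to infinity, and $\Phi$ increases to $N(a;0,\infty)$. Thus (\ref{main}) gives $\Delta E(0^+)=2\alpha_sC_R\langle A(0,\infty)\rangle$, where $A(0,\infty)=\frac12\int t\,{\cal Q}(dt)$.

At $\theta=0$ exactly, $F(s,0)=\ell(0,\infty)$, which is the formula of \cite{Arnold}. Using $\int_0^\infty d\omega\,\ln(1+a^2/\omega^2)=\pi a$, we recover the standard $\Delta E(0)=\alpha_sC_R\langle A(0,\infty)\rangle$, half of the preceding limit. The two differ because the massive spectrum has an excess that recedes to infinite $\omega$ as $\theta\to0$.

By dominated convergence, $\Delta E$ is continuous on $\theta>0$ and vanishes as $\theta\to\infty$. Therefore, whenever the massless loss is finite, {\it there is exactly one $\theta_*>0$ such that $\Delta E_Q<\Delta E_q$ if and only if $M/E>\theta_*$}. With a Coulomb tail, $\Delta E(0)$ diverges logarithmically and this comparison depends on a kinematic cutoff. Eq.~(\ref{order}) needs no such cutoff.

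\section{The static medium}

Take $\rho=0$ and constant $\hat q$ on $[0,L]$. Then $\Delta E(0)=\alpha_sC_R\,\omega_c/2$ with $\omega_c=\hat qL^2/2$.

By Sturm's oscillation theorem, $N(a;t_1,t_2)$ counts the zeros in $(t_1,t_2)$ of the solution of $-2a\psi''={\cal Q}\psi$ that vanishes at $t_2$. Let $\tau_n$ be the distances from $t_2$ back to its zeros in $(0,t_2)$. Doing the $t_1$ integral in (\ref{Phi}) gives
\[
\Phi=\beta\int_0^\infty dt_2\sum_ne^{-\beta\tau_n}.
\]
With $k=\sqrt{\hat q/2a}$, one has $k\tau_n=n\pi$ for $t_2<L$. For $t_2=L+u/k$ outside the medium, $k\tau_n=n\pi+u-\arctan u$. Introduce
\[
z=kL,\qquad\xi=\tfrac12\theta^2\omega_cL,\qquad r=\kappa a/k=\xi/z^3 .
\]
The exact mass dependence is
\begin{equation}
H(\xi)\equiv\frac{\Delta E(\theta)}{\Delta E(0)}=8\int_0^\infty\frac{dz}{z^3}\sum_{n\ge1}\Phi_n ,
\label{H}
\end{equation}
where, with $\Theta$ the step function,
\begin{align}
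\Phi_n={}&r\,(z-n\pi)\,\Theta(z-n\pi)\,e^{-rn\pi}\nonumber\\
&+r\int_0^\infty du\,\Theta(z-n\pi+\arctan u)\,e^{-r(n\pi+u-\arctan u)}.
\label{Phin}
\end{align}

Consider first large $\xi$. The second term of (\ref{Phin}) is at most $\Theta(z-c_n)e^{-rc_n}$, with $c_n=(n-\frac12)\pi$. Its contribution to $H$ is bounded by a constant times $\sum_n\min(n^{-2},(\xi n)^{-2/3})=O(\xi^{-1/2})$. With $y=n\pi/z$, the first term contributes
\[
8\xi\sum_n(n\pi)^{-4}\int_0^1dy\,y^3(1-y)\,e^{-\xi y^3/n^2\pi^2}.
\]
After multiplication by $\xi^{1/3}$, each summand is bounded by, and tends to, $\frac83\Gamma(\frac43)(n\pi)^{-4/3}$. Hence, as $\xi\to\infty$,
\begin{equation}
\Delta E\simeq\frac{8\,\Gamma(\frac43)\,\zeta(\frac43)}{3\,(2\pi)^{4/3}}\,\alpha_sC_RL\Big(\frac{\hat qE}{M}\Big)^{2/3}
\approx0.74\,\alpha_sC_RL\Big(\frac{\hat qE}{M}\Big)^{2/3}.
\label{asym}
\end{equation}
This fixes the coefficient of the linear law in $L$ discussed parametrically in \cite{PS}.

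The same solution locates the threshold:
\begin{equation}
\frac{2}{\sqrt{\omega_cL}}<\theta_*<\frac{4}{\sqrt{\omega_cL}} .
\label{threshold}
\end{equation}
To verify this we show that $H(8)<1<H(2)$. The sum $\Phi=\sum_n\Phi_n$ vanishes for $z\le\pi/2$. It is non-decreasing in $z$, since increasing $z$ lowers both $a$ and $\beta=\kappa a$. For $\pi/2<z\le\pi$ only $n=1$ contributes, with $u>|\tan z|$, so
\[
e^{-\xi(z+|\tan z|)/z^3}\le\Phi\le e^{-\xi(\pi/2+|\tan z|)/z^3}.
\]
Divide this range at $z_j=j\pi/12$. The table gives the weights $\int 8z^{-3}dz=4/z_{j-1}^2-4/z_j^2$ and the bounds evaluated at the appropriate endpoints.

\begin{center}
\small
\begin{tabular}{lcccccc}
\hline
$j$&7&8&9&10&11&12\\
\hline
weight&0.4301&0.2792&0.1914&0.1369&0.1013&0.0770\\
upper, $\xi=8$&0.0011&0.0564&0.2076&0.3838&0.5402&0.6668\\
lower, $\xi=2$&0&0.163&0.434&0.598&0.700&0.768\\
\hline
\end{tabular}
\end{center}

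For $\xi=8$ this range contributes less than $0.215$. The range $z>\pi$ contributes at most its value at $\xi\to0$, which is $2-12/\pi^2<0.7842$. Thus $H(8)<1$.

For $\xi=2$ the tabulated range contributes more than $0.340$. For the rest, keep only $u>u_0$ in (\ref{Phin}) and put $c=n\pi-\arctan u_0$. Then $\Phi_n\ge e^{-r(c+u_0)}$ for $z>c$, and
\[
8\int_c^\infty\frac{dz}{z^3}\,\Phi_n\ge\frac4{c^2}\Big[1-\frac{4(c+u_0)}{5c^3}\Big].
\]
For $n=1$, the choice $u_0=0$ gives more than $0.372$. For $n\ge2$, choose $u_0=1$. The bracket exceeds $0.968$, and $\sum_{n\ge2}(n-\frac14)^{-2}>0.764$, so these terms add more than $0.299$. Thus $H(2)>1$, proving (\ref{threshold}).

For $\omega_cL=1000$ the threshold lies between $0.06$ and $0.13$. This agrees in size with the change of behavior near $M/E\sim0.1$ seen in \cite{ASW}, although that calculation includes kinematic cuts.

\section{Is the spectrum itself ordered?}
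\label{sec:spec}

A dead cone factor would reduce the radiation at every gluon energy. Whether this happens depends on whether the medium has an end.

\medskip\noindent
{\bf Infinite medium.} {\it For a time-independent potential $v=V({\bf x}^2)$ of the form (\ref{class}), the emission rate is positive and strictly decreasing in $m^2=\theta^2\omega^2+m_g^2$ at every $\omega>0$.}
\medskip

Here we allow a thermal gluon mass $m_g$, which enters the phase as $e^{-im^2\tau/2\omega}$. In the harmonic case the rate is Migdal's function \cite{Migdal}. The following argument covers the whole class. Dropping the $t_1$ integral in (\ref{specF}) gives
\[
\omega\frac{d\Gamma}{d\omega}=\frac{2\alpha_sC_R}{\pi}{\rm Re}\,\gamma(-i\omega),\qquad
\gamma(s)=\int_0^\infty\frac{d\tau}{\tau^2}\,e^{-m^2\tau/2s}\big\langle1-e^{-2\ell}\big\rangle .
\]
Let $Q_\tau$ be the weight of an interval of length $\tau$. We have $A\le\tau Q_\tau/8$, $\langle e^{-pQ_\tau}\rangle=e^{-\tau V(4p)}$ and $\min(1,y)\le2(1-e^{-y})$. Eq.~(\ref{fbound}) then gives
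\begin{equation}
\langle|f|\rangle\le\frac4{\tau^2}\min\Big[1,\tau V\Big(\frac{\tau}{2|s|}\Big)\Big].
\label{uniform}
\end{equation}
Since $V(\sigma)\le{\rm const}\,(\sigma+\sigma^{3/4})$, the $\tau$ integral of this bound is $O(|s|^{-1/2}+|s|^{-3/7})$. At fixed $m$, the function $\gamma$ is therefore analytic for ${\rm Re}\,s>0$ and continuous up to the imaginary axis for $s\neq0$.

For real $s>0$, eq.~(\ref{ell}) says that $e^{-2\ell}$ is the fourth power of a Gaussian determinant $\prod_n(1+a_n/s)^{-1/2}$. It equals the average of $\exp[-\frac14\int{\cal Q}(dt)X(t)^2]$ over a four-dimensional Brownian bridge $X=\sqrt{\tau/s}\,Y(t/\tau)$, where $Y$ is the standard bridge on $[0,1]$. Applying (\ref{gas}) and putting $\tau=s\varrho$, we find
\[
\gamma(s)=\frac1s\int_0^\infty\frac{d\varrho}{\varrho^2}\,e^{-m^2\varrho/2}\,{\mathbb E}_Y\big[1-e^{-sw(\varrho)}\big],
\]
where $w(\varrho)=\varrho\int_0^1du\,V(\varrho\,Y(u)^2)$. The right side has the same analyticity and continuity properties, because $|1-e^{-sw}|\le\min(2,|s|w)$ and ${\mathbb E}_Yw=O(\varrho^{7/4})$ at small $\varrho$. The identity thus holds at $s=-i\omega$:
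\begin{equation}
\omega\frac{d\Gamma}{d\omega}=\frac{2\alpha_sC_R}{\pi\omega}\,{\mathbb E}_Y\int_0^\infty\frac{d\varrho}{\varrho^2}\,e^{-m^2\varrho/2}\sin[\omega w(\varrho)] .
\label{bridge}
\end{equation}

For almost every bridge, $w$ increases strictly from zero to infinity. Differentiating (\ref{bridge}) at $m>0$ and changing variables,
\begin{equation}
-\frac{\partial}{\partial m^2}\,\omega\frac{d\Gamma}{d\omega}
=\frac{\alpha_sC_R}{\pi\omega}\,{\mathbb E}_Y\int_0^\infty dw\,\frac{e^{-m^2\varrho/2}}{\varrho\,w'(\varrho)}\,\sin\omega w .
\label{sine}
\end{equation}
The denominator increases with $\varrho$. Indeed,
\[
(\varrho w')'=\int_0^1du\,\big[V+3\sigma V'+\sigma^2V''\big]_{\sigma=\varrho Y(u)^2}.
\]
The harmonic term contributes $\hat q\sigma\ge0$ to the bracket. Each Gaussian contributes $1-e^{-p}(1-3p+p^2)$ with $p=\lambda\sigma/4$, and this is positive because
\[
e^p-1+3p-p^2\ge p\,(4-p/2+p^2/6)>0 .
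\]
The sine in (\ref{sine}) is therefore multiplied by a strictly decreasing function of $w$. Each positive half-period outweighs the following negative one, so (\ref{sine}) is positive. Finally, (\ref{bridge}) is continuous at $m=0$ and vanishes as $m\to\infty$, which shows that the rate is positive.

\medskip\noindent
{\bf Finite medium.} {\it For every medium (\ref{class}) of finite length and every $\omega>0$, there is $K(\omega)>0$ such that, as $\theta\to0$,}
\begin{equation}
\omega\frac{dI}{d\omega}\bigg|_\theta-\omega\frac{dI}{d\omega}\bigg|_0
=\frac{\alpha_sC_R}{\pi}\,K(\omega)\,\theta^2\omega\ln\frac{2}{\theta^2\omega L}+O(\theta^2).
\label{anomaly}
\end{equation}

Put $h=\kappa\omega$ and $s=-i\omega$. The mass changes $F$ by $\int_0^\infty d\tau\,(e^{-ih\tau}-1)g(\tau)$. The region $\tau<L$ contributes at most $2hL\sqrt{LQ/3\omega}$ in modulus.

For $\tau>L$, extending the interval to infinity changes the trace by $\frac1{2\tau}\int{\cal Q}(dt)(t-t_1)^2\le QL^2/2\tau$. Define $C(t)=e^{\ell(t,\infty)}$ and $Z=\int_0^Ldt\,(1-C^{-2})$, so that $|Z|\le2L$. Then
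\[
\Big|g(\tau)-\frac Z{\tau^2}\Big|\le\frac{2L}{\tau^2}\min\Big(1,\frac{QL^2}{2\omega\tau}\Big)
\le\frac{2L}{\tau^2}\Big(\frac{QL^2}{2\omega\tau}\Big)^{1/2}.
\]
This remainder also contributes $O(hL\sqrt{LQ/\omega})$, and both errors have finite averages. Since
\[
\int_L^\infty d\tau\,\frac{e^{-ih\tau}-1}{\tau^2}=-ih\ln\frac1{hL}+O(h),
\]
we obtain (\ref{anomaly}) with $K=\langle{\rm Im}\,Z\rangle$.

It remains to find the sign. The functions $C(t)$ and $S(t,L)$ solve the same equation in $t$ with unit Wronskian, so $\partial_t[S(t,L)/C(t)]=-C^{-2}$. With $\varphi(t)=S(0,t)$, this gives $Z=L-\varphi(L)/\varphi'(L)$. Multiplying $\varphi''=i{\cal Q}\varphi/2\omega$ by $\bar\varphi$ and integrating yields
\[
{\rm Im}\,Z=\frac{1}{2\omega|\varphi'(L)|^2}\int{\cal Q}(dt)\,|\varphi(t)|^2 .
\]
By (\ref{ell}), $|\varphi(t)|\ge t$, so $K>0$.

For a static harmonic medium, $Z=L-\Omega^{-1}\tanh\Omega L$ with $\Omega^2=i\hat q/2\omega$. At large $\omega$ this gives $K\simeq\hat qL^3/6\omega$, reproducing the soft limit of the first-order result in eq.~(16) of \cite{AZ}. Eq.~(\ref{anomaly}) extends that enhancement to all orders and to gluons whose formation time is much shorter than $L$. It also shows that no suppression factor applied at each $\omega$ could establish the ordering of the mean loss.

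\section{The lessons for $R_{AA}$}

For a parton spectrum falling locally as $e^{-\nu p_t}$, the Poisson quenching weights \cite{QW} at fixed $\theta$ give the suppression factor $e^{-\Psi}$, where
\[
\Psi(\nu,\theta)=\int_0^\infty d\omega\,\frac{dI}{d\omega}\big(1-e^{-\nu\omega}\big).
\]
Our results order this factor in three situations.

(i) In any finite medium, $\Psi/\nu\to\Delta E$ as $\nu\to0$, by dominated convergence. For given masses and energy, bottom is therefore less suppressed than charm for all sufficiently small $\nu$.

(ii) In a uniform medium, (\ref{uniform}) holds independently of $L$, including for intervals that extend beyond the medium. Its $\tau$ integral is integrable in $\omega$ against $(1-e^{-\nu\omega})/\omega$. Hence $\Psi/L$ tends to $\int d\omega\,(d\Gamma/d\omega)(1-e^{-\nu\omega})$ as $L\to\infty$. For any given $\nu$ and all sufficiently large $L$, we obtain $R_{AA}^q<R_{AA}^c<R_{AA}^b$.

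(iii) If the spectrum is approximated by the time integral of local rates, the difference between the charm and bottom spectra is non-negative. The charm quenching weight is then the bottom weight convolved with the Poisson distribution built from this difference. The suppression factors are ordered for any common decreasing parton spectrum, whatever its shape.

These statements isolate the effect of the mass. Differences in production spectra, fragmentation and decay kinematics must still be included when comparing mesons or electrons. They also suggest that bottom-to-charm ratios are a cleaner test of mass ordering than heavy-to-light ratios, since the comparison with a massless quark can have either sign.

\section{Final comments}
\label{sec:final}

We have shown that the ordering of the mean radiative loss between massive quarks is an exact property of the soft-gluon formalism, for any opacity and any profile in the class (\ref{class}). The ordering of the spectrum holds in an infinite medium and is reversed at small mass in every finite one.

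The finite-medium results assume massless gluons, an eikonal quark and no kinematic cuts. For harmonic profiles, (\ref{b2}) bounds the contribution of gluons beyond the physical limit:
\[
\bigg|\int_E^\infty d\omega\,\omega\frac{dI}{d\omega}\bigg|
\le\frac{4\alpha_sC_R}{\pi}\,\frac{QE}{M^2}\Big[2+\ln_+\frac{M^2L}{2E}\Big].
\]
The inequality $\Delta E_b<\Delta E_c$ survives the cut $\omega<E$ whenever the difference given by (\ref{main}) exceeds the sum of these bounds for the two flavors. Relative to (\ref{asym}), the bound is of order $(\hat qE/M^4)^{1/3}$, up to the logarithm. At high energy the cut matters, so our result does not conflict with the inversion discussed at finite energy fraction in \cite{AZ}. Extending the counting formula to finite energy fractions and to a thermal gluon mass remains open.

\end{document}
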